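\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\allowdisplaybreaks

\title[Volume of small balls in contact manifolds]{Volume of small balls in contact sub-Riemannian manifolds: all dimensions and higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
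\begin{abstract}
We expand the volume of small balls in contact sub-Riemannian manifolds of any dimension, and compute the first correction for contact metric manifolds. In dimension three we compute the next coefficient, deduce a rigidity theorem, and show that the following coefficient contains a non-polynomial term produced by the cut locus.
\end{abstract}
\maketitle

\section{Introduction}

In a Riemannian manifold of dimension $N$, the volume of a small ball is $\eps^N$ times an asymptotic series in $\eps^2$, whose coefficients are polynomials in the curvature and its derivatives. The first correction is a multiple of the scalar curvature. The second one was used by Gray and Vanhecke \cite{GV} to study when the volume of small balls determines the metric.

For 3-dimensional contact sub-Riemannian manifolds, Barilari, Beschastnyi and Lerario \cite{BBL} proved that
\begin{equation}\label{eq:BBL}
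\vol(B(p,\eps))=c_0\eps^4\left(1-c_1\kappa(p)\eps^2+O(\eps^3)\right),
\end{equation}
where $\kappa$ is a curvature invariant. We extend this formula to all dimensions and, in dimension three, to higher orders.

Let $M$ be a manifold of dimension $2n+1$, let $D=\ker\omega$ be a contact distribution, and let $g$ be a metric on $D$. Define $J:D\to D$ by $d\omega(X,Y)=g(JX,Y)$.

\begin{theorem}\label{t:general}
Let $\mu$ be a smooth positive measure on $M$, and let $2m\ge2$ be the multiplicity of the largest eigenvalue of $-J^2$ at $p$. There are numbers $v_0>0,v_2,\dots,v_{2m}$ such that, as $\eps\to0$,
\[
\mu(B(p,\eps))=\eps^{2n+2}\left(v_0+v_2\eps^2+\dots+v_{2m}\eps^{2m}+O(\eps^{2m+1})\right).
\]
\end{theorem}

The structure is called \emph{contact metric} if $\omega$ can be locally normalized so that $J^2=-1$. This is always possible when $n=1$. In this case $\vol$ denotes the measure $|\omega\wedge(d\omega)^n|/n!$, which is the Popp volume up to a dimensional constant (equal to $1$ for $n=1$).

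Let $X_0$ be the Reeb field and $\nabla$ the connection of Tanno \cite{Ta}. It preserves $\omega$, $X_0$ and $g$, its torsion equals $d\omega\otimes X_0$ on $D\times D$, and $\tau=\mathrm{Tor}(X_0,\cdot)$ is symmetric on $D$. With $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ and an orthonormal frame $X_1,\dots,X_{2n}$ of $D$, set
\[
\Scal=\sum_{i,j}R(X_i,X_j,X_j,X_i),\qquad |\nabla J|^2=\sum_{i,j}|(\nabla_{X_i}J)X_j|^2 .
\]
The second quantity vanishes identically exactly when $(D,J)$ is a CR structure. To write the constants, put
\begin{gather*}
\ell(w)=\frac{2\sin(w/2)}w,\qquad z_0(w)=\frac{w-\sin w}{2w^2},\qquad P_k(w)=\int_0^w(1-\cos s)^k\,ds,\\
G(w)=6\sin w-\tfrac32\sin2w-3w,\qquad
\I_n[f]=|S^{2n-1}|\int_0^{2\pi}f\,\ell^{2n-1}|\ell'|\,dw .
\end{gather*}

\begin{theorem}\label{t:metric}
On a contact metric manifold of dimension $2n+1$,
\[
\vol(B(p,\eps))=\eps^{2n+2}\left(2\I_n[z_0]+\big(-\mathsf a_n\Scal(p)+\mathsf b_n|\nabla J|^2(p)\big)\eps^2+O(\eps^4)\right),
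\]
where
\[
\mathsf a_n=\frac{\I_n[G/w^4]}{12n(n+1)}>0,\qquad \mathsf b_n=\frac{\I_n[P_2/w^4]}{24n(n+1)}>0 .
\]
\end{theorem}

In dimension three the basic invariants are $\kappa=\Scal/2$ and $\chi=\sqrt{-\det\tau}$. The tensor $A=\tau J$ is symmetric, trace-free, and independent of the sign of $\omega$. Let $\Delta_H$ be the sub-Laplacian of the Popp volume, and set
\[
\Theta=\dv_{\vol}(\dv A),\qquad \dv A=\textstyle\sum_i(\nabla_{X_i}A)X_i .
\]
We write $\Si(x)=\int_0^x t^{-1}\sin t\,dt$, $T=2\pi$ and $\sigma_k=\Si(kT)$.

\begin{theorem}\label{t:three}
On a 3-dimensional contact sub-Riemannian manifold,
\[
\vol(B(p,\eps))=\eps^4\left(v_0+v_2\eps^2+v_4\eps^4+v_6\eps^6+O(\eps^7)\right),
\]
where, with all invariants evaluated at $p$,
\begin{align*}
v_0&=\tfrac1{12}(1+2\pi\sigma_1),& v_2&=-\tfrac1{480}(2+4\pi\sigma_1-\pi^{-2})\,\kappa,\\
v_4&=d_1\kappa^2+d_2\chi^2+d_3\Delta_H\kappa+d_4\Theta,& v_6&=\Pi-\frac{\chi^3}{3072\,\pi^6}.
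\end{align*}
Here $\Pi$ is a universal polynomial in the Taylor coefficients of the normal form \eqref{eq:normal} at $p$, and
\begin{align*}
d_1&=\tfrac{\pi}{5376}\left(\sigma_1+\tfrac1T-\tfrac2{T^3}+\tfrac{24}{T^5}\right)\approx 9.18\cdot10^{-4},\\
d_2&=\tfrac{\pi}{20160}\left(-\tfrac{603}{32}\sigma_1+\tfrac{729}{32}\sigma_3-\tfrac{45}{4T}+\tfrac{36}{T^3}-\tfrac{450}{T^5}\right)\approx 9.61\cdot10^{-4},\\
d_3&=\tfrac{\pi}{20160}\left(\tfrac{17}6\sigma_1-\tfrac{32}3\sigma_2-\tfrac5{2T}-\tfrac3{T^3}+\tfrac{60}{T^5}\right)\approx-1.92\cdot10^{-3},\\
d_4&=\tfrac{\pi}{20160}\left(-\tfrac{491}{96}\sigma_1+\tfrac{80}3\sigma_2-\tfrac{729}{32}\sigma_3+\tfrac5{8T}+\tfrac{21}{4T^3}-\tfrac{105}{T^5}\right)\approx-3.02\cdot10^{-4}.
\end{align*}
\end{theorem}

We do not compute $\Pi$. The interest of the formula for $v_6$ is that $\chi^3=(-\det\tau)^{3/2}$ is not a polynomial. So, unlike in Riemannian geometry, the volume of small balls is not governed by polynomial invariants.

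\begin{remark}
Theorem~\ref{t:three} gives $c_1\approx0.0497$ in \eqref{eq:BBL}, one third of the value printed in the arXiv version of \cite{BBL}. That paper uses $\kappa=2(a+c)$ when the function $\gamma$ in \eqref{eq:normal} has quadratic part $ax_1^2+2bx_1x_2+cx_2^2$, whereas its definition of $\kappa$ gives $6(a+c)$; see Lemma~\ref{l:inv}. Our value agrees with the exact formula \eqref{eq:AL} for the model spaces.
\end{remark}

\subsection{Connection with volume comparison}
Let $V_k(\eps)$ be the volume of a small ball in the 3-dimensional model space with $\kappa\equiv k$ and $\chi\equiv0$, namely $SU(2)$, the Heisenberg group or $SL(2)$. Agrachev and Lee \cite{AL} proved that $\vol(B(p,\eps))\le V_k(\eps)$ for small $\eps$ when $\kappa\ge k$ and $\chi\equiv0$. Formula \eqref{eq:BBL} does not see $\chi$, but $v_4$ does.

\begin{corollary}\label{c:rigid}
Let $M$ be a closed 3-dimensional contact sub-Riemannian manifold.
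\begin{itemize}
\item[(i)] If $\vol(B(p,\eps))=V_k(\eps)+o(\eps^8)$ for every $p$, then $M$ is locally isometric to the model space of curvature $k$.
\item[(ii)] If $\kappa\equiv k$ and $\chi\not\equiv0$, there is a point $p$ such that $\vol(B(p,\eps))>V_k(\eps)$ for all small $\eps$.
\end{itemize}
\end{corollary}

Part (i) is a contact analogue, for closed manifolds, of the 3-dimensional rigidity result of \cite{GV}. Part (ii) shows that the hypothesis $\chi\equiv0$ in \cite{AL} cannot be dropped.

\subsection{On the strategy of the proof}
As in \cite{BBL}, we dilate the ball to unit size and treat the structure as a perturbation of its tangent group. The proof in \cite{BBL} then integrates the Jacobian of the exponential map up to the cut time. It needs an expansion of the cut time, and it uses that the Jacobian vanishes there in the Heisenberg group.

We integrate instead over the sphere, by the divergence theorem, using a vector field that vanishes on the cut locus of the tangent group. This gains one order of vanishing. A rough estimate of the cut time, which we prove in every dimension, then suffices to replace the volume by a smooth function of the perturbation.

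To find the coefficients we reduce to structures with a symmetry, where the height of the ball solves an isoperimetric problem. The finer expansion of the cut time due to Agrachev \cite{Ag} is needed only for $v_6$.

\subsection{Related work}
The leading coefficient $v_0$ was studied in \cite{ABB12}. Volume comparison on Sasakian manifolds is treated in \cite{AL,LL}. An expansion for Kor\'anyi balls, which are not metric balls, is obtained on H-type foliations in \cite{BMLV}. Limits of mean value operators over metric balls in step two are established in \cite{BJT}, where higher order asymptotics are proposed as an open direction. Short geodesics lose optimality differently in dimension five and above \cite{Sa}, so the 3-dimensional cut time expansion does not carry over. We know of no earlier curvature expansion for metric balls in general contact manifolds of dimension above three, nor of one beyond \eqref{eq:BBL} in dimension three.

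The isoperimetric description of contact structures with a symmetry is classical, see \cite{AG}. So is the Fourier analysis of the end-point map of a contact Carnot group, see for instance \cite{LR}. Fixing universal constants by examples is a standard device in the theory of heat invariants.

\section{Technical ingredients}

We use the following standard facts on contact structures \cite{ABB}. The end-point map is a submersion at every nonzero control. The distance $d$ from a point is locally Lipschitz away from that point. The exponential map is a diffeomorphism from the injectivity domain onto a set of full measure. On this set $d$ is smooth, and the differential of $d^2/2$ is the final covector of the minimizing geodesic.

\subsection{Perturbations of the tangent group}\label{s:pert}
Let $(x,z)\in\C^n\times\R$, and let $J_0=\mathrm{diag}(ib_1,\dots,ib_n)$ with $1=b_1=\dots=b_m>b_{m+1}\ge\dots\ge b_n>0$. Write $x'\in\C^m$ for the first $m$ components of $x$, and $x''$ for the others. The model structure is
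\[
\widehat X_v=v\cdot\partial_x+\tfrac12\langle J_0x,v\rangle\partial_z,\qquad |\widehat X_v|=|v|,\qquad v\in\R^{2n}=\C^n .
\]
Its geodesic from the origin with initial covector $u\cdot dx+w\,dz$ has control $e^{wtJ_0}u$.

Fix a large Euclidean ball $K$, containing in its interior all model trajectories whose control has norm at most $3$ in $L^2([0,1],\R^{2n})$. A \emph{$\nu$-perturbation} consists of an orthonormal frame $X$ with $X(0)=\widehat X(0)$ and a measure $\mu=\psi\,dx\,dz$, such that
\[
\|X-\widehat X\|_{C^3(K)}+\|\psi-1\|_{C^3(K)}\le\nu .
\]
We assume $\nu$ small. Let $\Phi(u,w)$ and $\lambda_1(u,w)$ be the point and the covector reached at time $1$ by the geodesic with initial covector $(u,w)$. This geodesic has length $|u|$. We write $B(r)$ for the ball of radius $r$ centered at the origin.

\subsection{Cut-time estimate}
\begin{lemma}\label{l:cut}
There is a constant $C_0$ such that, for $0<|u|\le2$, the geodesic $(u,w)$ is minimizing on $[0,1]$ if $|w|\le2\pi-C_0\nu$, and is not minimizing if $|w|\ge2\pi+C_0\nu$.
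\end{lemma}

\begin{proof}
Let $E$ be the end-point map. On the ball of radius $3$ in $L^2$, it differs by $O(\nu)$ in the $C^2$ norm from the model map
\[
v\mapsto\Big(\int_0^1v,\ \mathcal A(v)\Big),\qquad \mathcal A(v)=\frac12\int_0^1\Big\langle J_0\int_0^tv,\,v(t)\Big\rangle dt .
\]
If $\int h=0$, Fourier expansion gives $|\mathcal A(h)|\le\|h\|^2/4\pi$. Moreover $\mathcal A(h)=\pm\|h\|^2/4\pi$ on the space $L_\pm=\{e^{\pm2\pi it}a: a\in\C^m\}$.

The control $v$ of the geodesic satisfies $\langle v,h\rangle=\lambda_1\cdot dE(v)h$ for all $h$. The model does not depend on $z$, so Hamilton's equations and Gronwall's lemma give $|\lambda_1|=O(1+|w|)$ and $\lambda_1(\partial_z)=w+O(\nu(1+|w|))$. Hence, at every point of the ball,
\begin{equation}\label{eq:hess}
\lambda_1\cdot d^2E(h,h)=2w\mathcal A(h)+O(\nu(1+|w|))\|h\|^2 .
\end{equation}

Let $|w|\le2\pi-C_0\nu$. Suppose that $E(v+h)=E(v)$ and $\|v+h\|<\|v\|$. The $x$-component of the equality gives $\int h=O(\nu)\|h\|$. By Taylor's formula and \eqref{eq:hess},
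\begin{align*}
\|v+h\|^2-\|v\|^2&=\|h\|^2-2\int_0^1(1-t)\,\lambda_1\cdot d^2E(v+th)(h,h)\,dt\\
&\ge\Big(1-\frac{|w|}{2\pi}-O(\nu)\Big)\|h\|^2 .
\end{align*}
For large $C_0$ this is a contradiction.

Now let $\pm w\ge2\pi+C_0\nu$. The space $L_\pm\oplus\{\text{constants}\}$ has dimension $2m+2n>2n+1$, so it contains some $h\neq0$ in $\ker dE(v)$. Again $\int h=O(\nu)\|h\|$, so the constant part of $h$ is $O(\nu)\|h\|$. The second variation is therefore
\[
\|h\|^2-\lambda_1\cdot d^2E(v)(h,h)\le\Big(1-\frac{|w|}{2\pi}+O(\nu|w|)\Big)\|h\|^2,
\]
which is negative for large $C_0$. Since $dE(v)$ is onto, $v$ is not a minimizer.
\end{proof}

\subsection{A boundary formula for the volume}
The vector field
\[
\xi=\frac1\psi\Big(\int_0^1t^{2m-1}\psi(tx',x'',z)\,dt\Big)\,x'\cdot\partial_{x'}
\]
satisfies $\dv_\mu\xi=1$ and $\xi=O(|x'|)$. Set
\[
\mathcal F(u,w)=|u|^{-1}\langle\lambda_1,\xi(\Phi)\rangle\,\psi(\Phi)\det d\Phi,\qquad
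\V=\int_{|u|=1,\ |w|\le2\pi}\mathcal F .
\]
The domain of the last integral is fixed and compact. Hence \emph{$\V$ is a smooth function of any parameters on which $(X,\psi)$ depends smoothly}. It is also unchanged if the perturbation is rotated by $x\mapsto e^{it}x$.

\begin{proposition}\label{p:boundary}
Let $\Sigma_r$ be the set of $(u,w)$ with $|u|=r$ whose geodesic is minimizing on $[0,1]$. For almost every $r\in(0,2)$,
\begin{equation}\label{eq:boundary}
\mu(B(r))=\int_{\Sigma_r}\mathcal F .
\end{equation}
Moreover $\mu(B(1))=\V+O(\nu^{2m+1})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cut}, the injectivity domain contains the connected set $\{0<|u|<2,\ |w|<\pi\}$, and its part over $|u|<2$ is joined to this set along rays. Since $\det d\Phi>0$ at $|u|=1$, $w=0$, the determinant is positive on all of that part.

Let $f$ be smooth, constant near $0$, and supported in $[0,2)$. Integrating by parts and changing variables by $\Phi$, we get
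\[
-\int f'(r)\mu(B(r))\,dr=\int f(d)\,d\mu=-\int f'(d)\,\xi(d)\,d\mu=-\int f'(r)\Big(\int_{\Sigma_r}\mathcal F\Big)dr .
\]
This proves \eqref{eq:boundary}.

Let $r$ be close to $1$. By Lemma~\ref{l:cut}, the sets $\Sigma_r$ and $\{|u|=r,\ |w|\le2\pi\}$ differ only in the window $\big||w|-2\pi\big|\le C_0\nu$. The $x'$-component of $\Phi$ is $(e^{iw}-1)u'/(iw)+O(\nu)$, in the $C^1$ sense. So in the window $\xi(\Phi)=O(\nu)$. Also, the corresponding $2m$ rows of $d\Phi$ are $O(\nu)$ outside the single column $\partial_w$, and thus $\det d\Phi=O(\nu^{2m-1})$.

Hence $\mathcal F=O(\nu^{2m})$ in a window of width $O(\nu)$. This gives the required estimate, uniformly, for almost every $r$ near $1$. It extends to $r=1$ because $\mu(B(r))$ is monotone and the integral over $\{|u|=r,\ |w|\le2\pi\}$ is continuous in $r$.
\end{proof}

\subsection{Structures with a symmetry}\label{s:sym}
Take $J_0=i$. Consider the structure $(\ker(\alpha-dz),g)$ with measure $\psi\,dx\,dz$, where the metric $g$, the one-form $\alpha$ and the density $\psi$ live on $\C^n$ and depend smoothly on a parameter $\eta$. Assume that $x$ is a normal coordinate system for each $g$, and that
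\[
g=|\cdot|^2+\eta^2g_2+O(\eta^3),\qquad \alpha=\tfrac12\langle ix,dx\rangle+\eta\alpha_1+\eta^2\alpha_2+O(\eta^3),\qquad\psi=1+O(\eta).
\]
For $|x|\le1$, let $z_+(x)$ and $z_-(x)$ be the maximum and the minimum of $\int_c\alpha$ over the curves $c$ from $0$ to $x$ of length at most $1$. When $\eta=0$ and $0<|x|<1$, the maximizer is the arc
\begin{equation}\label{eq:arc}
c(t)=\zeta(t)u,\qquad\zeta(t)=\frac{e^{iwt}-1}{iw},\qquad |u|=1,\quad w\in(0,2\pi),\quad c(1)=x .
\end{equation}
It has $|x|=\ell(w)$ and $z_+=z_0(w)$. In particular $\I_n[f]=\int_{|x|<1}f(w)\,dx$. We will use repeatedly that
\begin{equation}\label{eq:arcid}
|c|^2=\frac{2(1-\cos wt)}{w^2},\qquad\langle ic,\dot c\rangle=\frac{1-\cos wt}{w}.
\end{equation}

\begin{lemma}\label{l:iso}
We have $\mu(B(1))=\int_{|x|<1}(z_+-z_-)\psi\,dx$. For $0<|x|<1$ we have $z_+=z_0+\eta z_1+\eta^2z_2+o(\eta^2)$, where $z_1=\int_0^1\alpha_1(\dot c)\,dt$ and
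\begin{equation}\label{eq:z2}
z_2=\int_0^1\Big(\alpha_2(\dot c)-\frac{g_2(\dot c,\dot c)}{2w}\Big)dt+\max_h\int_0^1\Big(d\alpha_1(h,\dot c)+\frac{\langle ih,\dot h\rangle}2-\frac{|\dot h|^2}{2w}\Big)dt .
\end{equation}
The maximum is over all $h$ with $h(0)=h(1)=0$ and $\int\langle\dot c,\dot h\rangle=0$. This expansion, and the analogous one for $z_-$, may be integrated in $x$ with error $o(\eta^2)$.
\end{lemma}

\begin{proof}
Replacing longer and longer initial arcs of a curve by radial segments deforms it to a segment without increasing its length. So the fiber of the ball over $x$ is the interval with ends $z_\pm(x)$, and the first claim follows.

The point $(x,z_+)$ is the end-point of a minimizing geodesic of length $1$. For $\eta=0$, the map $(u,w)\mapsto x$ is a diffeomorphism from $S^{2n-1}\times(0,2\pi)$ onto the punctured unit ball. By Lemma~\ref{l:cut} and the inverse function theorem, the maximizer $c_\eta=c+\eta h+\dots$ is smooth in $\eta$ for fixed $x$. With $w$ frozen at its unperturbed value,
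\[
z_+=\int\alpha(\dot c_\eta)\,dt-\frac1{2w}\Big(\int g(\dot c_\eta,\dot c_\eta)\,dt-1\Big).
\]
The arc $c$ is a critical point of this functional at $\eta=0$. Expanding gives $z_1$, and gives \eqref{eq:z2} with the integral evaluated at our $h$. Differentiating the constraint and the Euler--Lagrange equation in $\eta$ shows that $h$ is admissible and is critical among admissible variations. The quadratic part is $\mathcal A(\dot h)-\|\dot h\|^2/2w$, which is negative definite since $w<2\pi$. So $h$ is the maximizer.

It remains to dominate the remainder. Let $|x|\le1/2$. Lemma~\ref{l:cut} and the $O(\eta)$-closeness of $\Phi$ to the model give $z_+=z_0+O(\eta)$ uniformly, and $z_1$ is bounded.

Suppose also that $|x|\ge C|\eta|$, with $C$ large. Then the inverse of $(u,w)\mapsto x$ has differential $O(1/|x|)$, so the parameters $(u,w)$ of the maximizer have $\eta$-derivative $O(1/|x|)$. By the first variation formula, $\partial_\eta z_+$ is a smooth function of $(u,w,\eta)$. Thus $\partial_\eta^2z_+=O(1/|x|)$. Whether or not $|x|\ge C|\eta|$, we obtain
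\[
|z_+-z_0-\eta z_1|\le C'\eta^2/|x|,
\]
and $1/|x|$ is integrable.

Finally let $|x|\ge1/2$. Along the unit sphere, $1-|x|^2$ is nonnegative and vanishes at $w=0$. So it equals $w^2k(u,w,\eta)$ with $k$ smooth and positive. Hence $z_\pm$ are smooth functions of $(x/|x|,\sqrt{1-|x|^2},\eta)$, and the remainder is uniformly $O(\eta^2)$. Dominated convergence concludes the proof.
\end{proof}

\subsection{Normal coordinates and curvature invariants in dimension three}
Let $\delta_\eps(x,z)=(\eps x,\eps^2z)$ and $X^\eps=\eps(\delta_{1/\eps})_*X$. We use the following normal form \cite{ACG,ECG}; see also \cite[\S2.2]{BBL}. Around any point of a 3-dimensional contact sub-Riemannian manifold there are coordinates $(x,z)\in\C\times\R$ and an orthonormal frame given by
\begin{equation}\label{eq:normal}
X_v=\widehat X_v+\langle ix,v\rangle\Big(\beta\,(ix)\cdot\partial_x+\frac\gamma2\,\partial_z\Big),
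\end{equation}
where $\beta$, $\gamma$ and $\partial_x\gamma$ vanish on the $z$-axis.

Dilation replaces $(\beta,\gamma)$ by $(\eps^2\beta\circ\delta_\eps,\gamma\circ\delta_\eps)$. The \emph{weight} of a Taylor coefficient of $\beta$ or $\gamma$ is the power of $\eps$ that it acquires. There are no coefficients of weight $0$ or $1$, and those of weight $2$ form the quadratic part $\gamma_2(x)$ of $\gamma(x,0)$. In particular $X^\eps$, with its Popp volume, is an $O(\eps^2)$-perturbation.

\begin{lemma}\label{l:inv}
Consider $(\ker(\alpha-dz),g)$ with $n=1$, $g$ Euclidean and $d\alpha=e^\varphi dx_1\wedge dx_2$. The Popp density is $e^{-\varphi}$, we have $\kappa=\frac32\Delta\varphi-|\nabla\varphi|^2$, and $A$ is the trace-free part of $\operatorname{Hess}\varphi$. At a critical point of $\varphi$,
\[
\Delta_H\kappa=\tfrac32\Delta^2\varphi-2|\operatorname{Hess}\varphi|^2,\qquad\Theta=\tfrac12\Delta^2\varphi-4\chi^2 .
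\]
In the normal form \eqref{eq:normal}, after a rotation, $2\gamma_2=\frac{\kappa(p)}6|x|^2+\frac{\chi(p)}2\re x^2$.
\end{lemma}

\begin{proof}
Let $X_1,X_2$ be the horizontal lifts of the coordinate fields. Then $\omega=e^{-\varphi}(\alpha-dz)$ and $X_0=-e^\varphi\partial_z-\varphi_2X_1+\varphi_1X_2$. Hence
\begin{gather*}
[X_2,X_1]=X_0+\varphi_2X_1-\varphi_1X_2,\\
[X_1,X_0]=-\varphi_{12}X_1+\varphi_{11}X_2,\qquad[X_2,X_0]=-\varphi_{22}X_1+\varphi_{12}X_2 .
\end{gather*}
The symmetric part of $[\,\cdot\,,X_0]$ is $\tau$, which gives $A$. Writing $\nabla X_1=\vartheta\otimes X_2$, we find $\vartheta(X_1)=\varphi_2$, $\vartheta(X_2)=-\varphi_1$ and $\vartheta(X_0)=-\frac12\Delta\varphi$. This gives the stated value of $\kappa=-d\vartheta(X_1,X_2)$, and $\dv A=\frac12\nabla\Delta\varphi-2A\nabla\varphi$. The formulas at a critical point follow, since $\operatorname{tr}A^2=2\chi^2$.

For the last claim, $\kappa(p)$ and $A(p)$ have weight $2$, so they depend only on $\gamma_2$. The structure with $\beta=0$ and $\gamma=\gamma_2$ is of the above type, with $e^\varphi=1+2\gamma_2$.
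\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{t:general}}\label{s:general}
Rescale $\omega$ by a constant and choose Darboux coordinates centered at $p$, so that $\omega=\frac12\langle J_0x,dx\rangle-dz$ with $J_0$ as in \S\ref{s:pert}. Here $g$ is a matrix $g(x,z)$ in the frame $\widehat X$, and we arrange that $g(0)$ is the identity. We may assume that $\mu=\psi\,dx\,dz$ with $\psi(0)=1$.

The dilated structure has metric $g\circ\delta_\eps$ and density $\psi\circ\delta_\eps$. It is an $O(\eps)$-perturbation, smooth in $\eps$ across $0$. Proposition~\ref{p:boundary} gives
\[
\mu(B(p,\eps))=\eps^{2n+2}\big(\V(\eps)+O(\eps^{2m+1})\big).
\]
The rotation $x\mapsto-x$ exchanges the structures with parameters $\eps$ and $-\eps$. So $\V$ is smooth and even, and the theorem follows. \qed

\medskip
In dimension three we may use normal coordinates instead. Then $\nu=O(\eps^2)$, and the same argument gives
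\begin{equation}\label{eq:six}
\vol(B(p,\eps))=\eps^4\big(\V(\eps)+O(\eps^6)\big),\qquad\V\text{ smooth and even}.
\end{equation}

\subsection{Proof of Theorem \ref{t:metric}}
Here $m=n$. The remainder $O(\eps^4)$ follows from Theorem~\ref{t:general} if $n\ge2$, and from \eqref{eq:six} if $n=1$. We compute $v_2$.

\smallskip
\emph{Reduction to the symmetric case.} In Darboux coordinates $J_0=i$ and $\psi=1$. Let $\V(\eps,t)$ correspond to the metric $g(\eps x,tz)$. Then $v_2=\frac12\partial_\eps^2\V(0,0)+\partial_t\V(0,0)$.

The last term is a linear function of $\partial_zg(0)$, invariant under $x\mapsto ix$. Differentiating $J^2=-1$ in $z$ shows that this rotation changes the sign of $\partial_zg(0)$. So the term vanishes.

By homogeneity, $z$-derivatives of $g$ do not enter $|\nabla J|^2(p)$. They enter $\Scal(p)$ only through an invariant linear function of $\partial_zg(0)$, which vanishes for the same reason. We may therefore replace $g(x,z)$ by $g(x,0)$.

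Now $(\C^n,g,d\omega)$ is an almost K\"ahler manifold, and $\Scal$ and $\nabla J$ are those of its Levi-Civita connection. Pass to Riemannian normal coordinates and to the radial primitive $\alpha$ of the symplectic form; the latter changes $z$ by a function of $x$. After dilation we are in the setting of \S\ref{s:sym}, with $\eta=\eps$ and
\begin{gather*}
g_2(v,v)=-\tfrac13R(x,v,v,x),\qquad\psi=1-\tfrac{\eta^2}6\operatorname{Ric}(x,x)+O(\eta^3),\\
\alpha_1(v)=\tfrac13\langle(\nabla_xJ)x,v\rangle,\qquad
\alpha_2(v)=\tfrac18\langle(\nabla^2_{x,x}J)x,v\rangle-\tfrac1{24}R(v,x,x,Jx).
\end{gather*}

\emph{The height of the ball.} On an almost K\"ahler manifold, $\nabla_{Jx}J=-J\nabla_xJ=(\nabla_xJ)J$; see \cite{AD}. Differentiating $J^2=-1$ twice gives $\langle(\nabla^2_{x,x}J)x,Jx\rangle=-|(\nabla_xJ)x|^2$.

For the arc \eqref{eq:arc}, put $H=R(u,Ju,Ju,u)$ and $q=(\nabla_uJ)u$. The vector $q$ is orthogonal to the complex line $\C u$, so $z_1=0$. By \eqref{eq:arcid}, the first integral in \eqref{eq:z2} is
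\[
\Big(-\frac{|q|^2}4-\frac H{12}+\frac H6\Big)\frac{P_2}{w^4}.
\]

Next, $d\alpha_1(h,\dot c)=-\langle h,\overline{\zeta\dot\zeta}\,q\rangle$. So the maximizer in \eqref{eq:z2} takes values in $\C q$, where the constraint is automatic. Write $h=w^{-2}\,\overline{Y(wt)}\,q$ and $Z(s)=(e^{is}-1)/i$. The Euler--Lagrange equation is $Y''+iY'=ZZ'$ with $Y(0)=Y(w)=0$, and its solution satisfies
\[
Y'=-\tfrac13e^{2is}+\tfrac12e^{is}+\tfrac16(e^{2iw}-2e^{iw})e^{-is}.
\]
The maximum is half of the linear term. After an integration by parts it equals
\[
\frac{|q|^2}{4w^4}\re\int_0^w\overline{Y'}Z^2\,ds=\frac{|q|^2}{18w^4}(6w-8\sin w+\sin2w)=\frac{2|q|^2}9\,\frac{P_2}{w^4}.
\]
Altogether
\[
z_2=\Big(\frac H{12}-\frac{|q|^2}{36}\Big)\frac{P_2}{w^4}.
\]
The same formula holds for $-z_-$, since $H$ and $|q|$ are unchanged when $J$ is replaced by $-J$.

\smallskip
\emph{Averaging.} Let $\Scal^*=\sum R(e_i,e_j,Je_j,Je_i)$ for an orthonormal basis $e_i$. The standard identity $\Scal^*-\Scal=\frac12|\nabla J|^2$ holds \cite{AD}. Since the symplectic form is closed and coclosed,
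\[
\sum_{i,j}\langle(\nabla_{e_i}J)e_j,(\nabla_{e_j}J)e_i\rangle=\tfrac12|\nabla J|^2,\qquad\sum_i(\nabla_{e_i}J)e_i=0 .
\]
The formula for the fourth moments of the sphere and the Bianchi identity then give the averages over $u$:
\[
\operatorname{avg}H=\frac{\Scal+3\Scal^*}{4n(n+1)}=\frac{4\Scal+\frac32|\nabla J|^2}{4n(n+1)},\qquad
\operatorname{avg}|q|^2=\frac{\frac32|\nabla J|^2}{4n(n+1)} .
\]
By Lemma~\ref{l:iso}, $v_0=2\I_n[z_0]$ and
\[
v_2=\frac{\Scal+\frac14|\nabla J|^2}{6n(n+1)}\,\I_n[P_2/w^4]-\frac{\Scal}{6n}\,\I_n[z_0\ell^2].
\]
Since $z_0'=-\ell'\cos(w/2)/w$, an integration by parts gives $2(n+1)\I_n[z_0\ell^2]=\I_n[\ell^3\cos(w/2)/w]$. As $w^3\ell^3\cos(w/2)-2P_2=G$, we obtain the stated constants.

Clearly $\mathsf b_n>0$. We have $G'=6\cos w(1-\cos w)$, $G(0)=0$ and $G(2\pi)<0$. So $G$ changes sign exactly once in $(0,2\pi)$, at some $w_*$, from positive to negative. Since $\ell$ is decreasing,
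\[
\int_0^{2\pi}\frac G{w^4}\,\ell^{2n-1}|\ell'|\,dw\ge\ell(w_*)^{2n-2}\int_0^{2\pi}\frac G{w^4}\,\ell|\ell'|\,dw .
\]
The right side is positive by \eqref{eq:a1}. Hence $\mathsf a_n>0$. \qed

\subsection{Proof of Theorem \ref{t:three}: the coefficients up to $v_4$}
The value of $v_0$ is that of \cite{BBL}. The value of $v_2$ follows from Theorem~\ref{t:metric} and \eqref{eq:a1}. By \eqref{eq:six}, $v_4$ is a Taylor coefficient of $\V$.

Differentiating Hamilton's equations in $\eps$ shows that the coefficient of $\eps^k$ in $\V$ is a universal polynomial of weight $k$ in the Taylor coefficients of $\beta$ and $\gamma$. So $v_4$ is a quadratic form in $\gamma_2$ plus a linear form in the terms of weight $4$. These terms are the quartic part of $\gamma(x,0)$, the quadratic part of $\beta(x,0)$, and the quadratic part of $\partial_z\gamma(x,0)$.

The group $O(2)$ acts on normal forms by the isometries $(x,z)\mapsto(Ox,z\det O)$, so $v_4$ is invariant under it. There are two independent invariant quadratic forms in $\gamma_2$. Each of the first two terms of weight $4$ carries one invariant linear form. The third carries none, because a reflection changes the sign of its trace. The invariants of weight $4$ thus form a space of dimension four.

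This space contains $\kappa^2,\chi^2,\Delta_H\kappa$ and $\Theta$. Their values at the origin in four examples are as follows, by Lemma~\ref{l:inv} for the last two:
\[
\begin{array}{ll|cccc}
&&\kappa^2&\chi^2&\Delta_H\kappa&\Theta\\\hline
\text{(a)}&\text{model space of curvature }k&k^2&0&0&0\\
\text{(b)}&g=dr^2+(r+r^5)^2d\theta^2,\ d\alpha\text{ its area form}&0&0&-80&0\\
\text{(c)}&g\text{ Euclidean},\ e^\varphi=1+|x|^4&0&0&96&32\\
\text{(d)}&g\text{ Euclidean},\ e^\varphi=1+\re x^2&0&4&-40&-24
\end{array}
\]
In (b), $\tau=0$ and $\kappa$ is the Gauss curvature $-20r^2+O(r^6)$. The table shows that the four invariants are a basis. So $v_4$ has the stated form, and it suffices to compute it in these examples. We set $F(w)=2-2\cos w-w\sin w$, so that $\I_1[f]=2\pi\int_0^{2\pi}fFw^{-3}dw$.

\smallskip
\emph{Example (a).} Define the entire function $j$ by $j(w^2)=F(w)/w^4$. By \cite[\S4 and Corollary 5.2]{AL}, for small $\eps$,
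\begin{equation}\label{eq:AL}
V_k(\eps)=2\pi\int_0^\eps r^3\int_{w^2+kr^2\le4\pi^2}j(w^2+kr^2)\,dw\,dr .
\end{equation}
Since $j(T^2)=0$ and $j'(T^2)=-1/(2T^4)$, expanding in $k$ gives
\begin{equation}\label{eq:d1}
d_1=\frac\pi4\int_0^{2\pi}j''(w^2)\,dw+\frac\pi{16T^5}.
\end{equation}

In the other examples we apply Lemma~\ref{l:iso} to the dilated structure, with $\eta=\eps^2$ and $\alpha$ the radial primitive. By the reflection $x\mapsto\bar x$, the functions $z_+$ and $-z_-$ contribute equally. Put $I_1=\I_1[z_0\ell^4]$ and $I_2=\I_1[P_3/w^6]$.

\smallskip
\emph{Example (b).} Here $\alpha_1=0$, $\alpha_2=\frac16|x|^4\langle ix,dx\rangle$, $g_2=2|x|^2\langle ix,dx\rangle^2$ and $\psi=1+\eta^2|x|^4$. By \eqref{eq:arcid}, $z_2=(\frac23-2)P_3/w^6$. Hence
\begin{equation}\label{eq:b}
-80d_3=2I_1-\tfrac83I_2 .
\end{equation}

\emph{Example (c).} The forms $\alpha_1,\alpha_2$ are the same as in (b), while $g_2=0$ and $\psi=(1+\eta^2|x|^4)^{-1}$. Hence
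\begin{equation}\label{eq:c}
96d_3+32d_4=-2I_1+\tfrac43I_2 .
\end{equation}

\emph{Example (d).} Here $\alpha_1=\frac14\re(x^2)\langle ix,dx\rangle$, $\alpha_2=0$, $g_2=0$ and $\psi=(1+\eta\re x^2)^{-1}$. Thus
\begin{equation}\label{eq:dstart}
v_4=2\int_{|x|<1}\big(z_2-z_1\re x^2+z_0(\re x^2)^2\big)\,dx .
\end{equation}
Write $x=\ell e^{i\theta}$, and set
\[
a=w/2,\qquad S=\sin a,\qquad C=\cos a,\qquad L=a-SC,\qquad\Lambda=S-aC .
\]
The average of $(\re x^2)^2$ over $\theta$ is $\ell^4/2$. By \eqref{eq:arcid},
\[
z_1=\frac1{2w^4}\re\Big(e^{2i\theta}\int_0^we^{i(s-w)}(1-\cos s)^2ds\Big).
\]
So the average of $z_1\re x^2$ is $S^2Q/w^6$, where
\[
Q=\int_0^w\cos(w-s)(1-\cos s)^2ds=\tfrac13(\sin w+\sin2w)-w\cos w .
\]

To compute $z_2$, write $h=(h_1+ih_2)\dot c$ in \eqref{eq:z2}. The constraint becomes $\int h_2=0$. Up to a total derivative, the integrand is
\[
-h_2\re c^2-\frac1{2w}\Big((\dot h_1-wh_2)^2+\dot h_2^2-w^2h_2^2\Big),
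\]
so the best choice of $h_1$ is given by $\dot h_1=wh_2$. Use the variable $s=wt-a\in[-a,a]$. For a function $f(s)$, let $y_f$ solve
\[
y''+y=-f+\text{const},\qquad y(\pm a)=0,\qquad\int_{-a}^ay\,ds=0 .
\]
Define the symmetric form $\G(f,\tilde f)=\int_{-a}^a\tilde f\,y_f\,ds$, and write $\G(f)=\G(f,f)$. Then
\[
z_2=\frac{\G(f)}{2w^6},\qquad f=w^2\re c^2=-\re\big(e^{2i\theta}(e^{is}-e^{-ia})^2\big).
\]
Constants lie in the kernel of $\G$, and even and odd functions are $\G$-orthogonal. So the average of $z_2$ over $\theta$ is $\Gamma/(4w^6)$, where
\[
\Gamma=4\G(\cos s)+4\G(\sin s)+\G(\cos2s)+\G(\sin2s)-4C\big(\G(\cos s,\cos2s)+\G(\sin s,\sin2s)\big).
\]
The solutions needed are
\begin{align*}
y_{\sin s}&=\tfrac12\Big(s\cos s-\frac{aC}S\sin s\Big),&
y_{\cos s}&=\tfrac12(aS-s\sin s)+\frac{\Lambda-a^2S}{2\Lambda}(\cos s-C),\\
y_{\sin2s}&=\tfrac13(\sin2s-2C\sin s),&
y_{\cos2s}&=\tfrac13(\cos2s-\cos2a)-\frac{L+2C\Lambda}{3\Lambda}(\cos s-C).
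\end{align*}
They give
\begin{align*}
\G(\sin s)&=\frac{a+SC}4-\frac{a^2C}{2S},&\G(\cos s)&=\frac{3L}4+\frac{aS^2}2-\frac{a^2SL}{2\Lambda},\\
\G(\sin2s)&=\frac L3-\frac{2S^3C}9,&\G(\cos2s)&=\frac L3+\frac{2S^3C}3-\frac{2S^3(L+2C\Lambda)}{9\Lambda},\\
\G(\sin s,\sin2s)&=\frac{2\Lambda}3-\frac{2S^3}9,&\G(\cos s,\cos2s)&=\frac{8S^3}9-\frac{L(L+2C\Lambda)}{3\Lambda}.
\end{align*}
Using $L=aS^2-C\Lambda$, we obtain
\[
\Gamma=\frac{a(26-10S^2)}3-\frac{20}3SC-\frac{10}9S^3C-\frac{2a^2C^3}S+\frac{aS^3}\Lambda\Big(\frac{10}9S^2-2a^2\Big).
\]
With $I_3=\I_1[\Gamma/w^6]$ and $I_4=\I_1[S^2Q/w^6]$, formula \eqref{eq:dstart} becomes
\begin{equation}\label{eq:d}
4d_2-40d_3-24d_4=\tfrac12I_3-2I_4+I_1 .
\end{equation}

Solving \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d}, we find
\[
d_3=\frac{I_2}{30}-\frac{I_1}{40},\qquad d_4=\frac{I_1}{80}-\frac{7I_2}{120},\qquad d_2=\frac{3I_1}{40}-\frac{I_2}{60}+\frac{I_3}8-\frac{I_4}2 .
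\]
The integrals are evaluated in Appendix~\ref{s:app}, and they give the stated values.

\subsection{Proof of Theorem \ref{t:three}: the coefficient $v_6$}
We work in normal coordinates, rotated as in Lemma~\ref{l:inv}, so that $g(\tau v,v)=2\chi v_1v_2$ at $p$. In such a frame, the unit speed geodesic with initial covector $(e^{i\theta},w)$ has cut time
\begin{equation}\label{eq:tcut}
t_{\rm cut}=\frac{2\pi}{|w|}-\frac{\pi(\kappa+2\chi\sin^2\theta)}{|w|^3}+O(|w|^{-4}),\qquad|w|\to\infty .
\end{equation}
This is \cite[Theorems 4.2 and 5.2]{Ag}, in the form recorded in \cite[\S2.6]{BBL}.

By rescaling, \eqref{eq:boundary} holds with $r=1$ for the dilated structure, for almost every $\eps$. Since the volume is monotone in $\eps$, it suffices to prove the expansion for these values. So we must find the contribution of the windows $|w|=2\pi+O(\eps^2)$ to $\int_{\Sigma_1}\mathcal F-\V$. Take $w>0$ and $u=e^{i\theta}$, and put
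\[
h=\frac{\eps^2\chi}{16\pi^2},\qquad\rho_0=-\frac{\eps^2\kappa}{8\pi^2},\qquad\rho=\frac{2\pi-w}{2\pi}+\rho_0 .
\]
The domain of $\V$ is $\rho\ge\rho_0$. Applying \eqref{eq:tcut} to the covector $(u,w/\eps)$ shows that $\Sigma_1$ is given by $\rho\ge4h\sin^2\theta+O(\eps^3)$.

Up to $O(\eps^3)$, the projection $c$ of a geodesic solves $\ddot c=iw(1+2\eps^2\gamma_2(c))\dot c$. At $w=2\pi$, the coefficient of $\eps^2$ in $c(1)$ is therefore
\[
\frac u{2\pi}\int_0^{2\pi}(1-e^{is})\,2\gamma_2\Big(u\,\frac{e^{is}-1}{2\pi i}\Big)ds=\frac u{8\pi^2}\Big(\kappa-\frac\chi2(u^2+3\bar u^2)\Big).
\]
Hence, in the window,
\begin{equation}\label{eq:end}
c(1)=-u\big(\rho+h(u^2+3\bar u^2)\big)+O(\eps^3),
\end{equation}
and this expansion can be differentiated in $\theta$. Also $\partial_wc(1)=u/2\pi+O(\eps^2)$. As a check on the origin of $\theta$ in \eqref{eq:tcut}, note that at $\rho=4h\sin^2\theta$ the main term of \eqref{eq:end} is $-4h\cos\theta$, so that the geodesics $\theta$ and $-\theta$ meet to leading order.

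By the Gauss lemma, $\lambda_1$ annihilates $\partial_\theta\Phi$ and $\partial_w\Phi$, and equals $1$ on $\partial_{|u|}\Phi$. Therefore
\[
\det d\Phi=\frac{\partial_\theta c(1)\wedge\partial_wc(1)}{\lambda_1(\partial_z)}=\frac\rho{4\pi^2}+O(\eps^3).
\]
Moreover $\xi=(\frac12+O(\eps^2))\,x\cdot\partial_x$, and the final control is $u+O(\eps^2)$. So
\[
\langle\lambda_1,\xi\rangle=\tfrac12\re(\bar u\,c(1))+O(\eps^4)=-\tfrac12(\rho+4h\cos2\theta)+O(\eps^3).
\]
Since $|dw|=2\pi|d\rho|$, the window contributes
\[
\frac1{4\pi}\int_0^{2\pi}\!\int_{\rho_0}^{4h\sin^2\theta}\rho(\rho+4h\cos2\theta)\,d\rho\,d\theta+O(\eps^7)=-\frac23h^3-\frac16\rho_0^3+O(\eps^7).
\]
The reflection $(x,z)\mapsto(\bar x,-z)$ preserves the normal form and $\gamma_2$, so the window near $w=-2\pi$ gives the same amount. Thus
\[
\eps^{-4}\vol(B(p,\eps))=\V(\eps)+\frac{2\kappa^3-\chi^3}{3072\,\pi^6}\,\eps^6+O(\eps^7).
\]
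The function $\V$ is even, and both its Taylor coefficients and $\kappa^3$ are universal polynomials. This completes the proof. \qed

\subsection{Proof of Corollary \ref{c:rigid}}
The hypothesis of (i) forces $\kappa\equiv k$, by the formula for $v_2$. In both parts we therefore have
\[
\vol(B(p,\eps))-V_k(\eps)=(d_2\chi^2+d_4\Theta)(p)\,\eps^8+O(\eps^{10}).
\]
Since $\Theta$ is a divergence, the coefficient has integral $d_2\int_M\chi^2\,d\vol$. Also $d_2>0$, as follows from $\sigma_3>\sigma_1>1.41$. This proves (ii).

In (i) it gives $\chi\equiv0$. Then the Reeb flow is isometric, and its local quotient is a surface of constant curvature $k$. So $M$ is locally isometric to the model. \qed

\appendix
\section{Evaluation of the integrals}\label{s:app}
If $N$ is smooth and $N=O(w^k)$ at $0$, repeated integration by parts gives
\[
\int_0^T\frac N{w^k}\,dw=\frac1{(k-1)!}\Big(\int_0^T\frac{N^{(k-1)}}w\,dw-\sum_{l=0}^{k-2}\frac{(k-2-l)!\,N^{(l)}(T)}{T^{k-1-l}}\Big).
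\]
In this appendix $s_k=\sin kw$ and $c_k=\cos kw$. First,
\[
GF=3w^2s_1+w\big(-9+\tfrac{27}4c_1+3c_2-\tfrac34c_3\big)+\tfrac{27}2s_1-9s_2+\tfrac32s_3,
\]
so that
\begin{equation}\label{eq:a1}
2\mathsf a_1=\frac\pi6\int_0^T\frac{GF}{w^7}\,dw=\frac\pi{120}\Big(\sigma_1+\frac1T-\frac2{T^3}\Big)>0 .
\end{equation}
Next, $4w^8j''(w^2)=w^3s_1+9w^2c_1-33ws_1-48c_1+48$, and hence
\[
4\int_0^Tj''(w^2)\,dw=\frac1{336}\Big(\sigma_1+\frac1T-\frac2{T^3}\Big)-\frac{13}{14T^5}.
\]
Together with \eqref{eq:d1}, this gives $d_1$.

Finally $I_l=2\pi\int_0^TN_lw^{-9}dw$. Here $N_1=w^6z_0\ell^4F$, $N_2=P_3F$, $N_3=\Gamma F$ and $N_4=S^2QF$. Using $F=4S\Lambda$, we expand these as
\begin{align*}
N_1={}&-w^2\big(\tfrac52s_1-2s_2+\tfrac12s_3\big)+w\big(\tfrac{45}4-16c_1+5c_2-\tfrac14c_4\big)-7s_1+7s_2-3s_3+\tfrac12s_4,\\
N_2={}&-\tfrac52w^2s_1+w\big(\tfrac{55}8-\tfrac{43}8c_1-\tfrac{11}6c_2+\tfrac38c_3-\tfrac1{24}c_4\big)-\tfrac{33}4s_1+\tfrac{16}3s_2-\tfrac{11}{12}s_3+\tfrac1{12}s_4,\\
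N_3={}&w^3c_1-w^2\big(4s_1+\tfrac23s_2\big)+w\big(\tfrac{26}3-\tfrac{58}9c_1-\tfrac{20}9c_2\big)-\tfrac{265}{36}s_1+\tfrac{35}9s_2-\tfrac5{36}s_3,\\
N_4={}&-\tfrac18w^2(s_1-2s_2+s_3)+\tfrac1{24}w(23-43c_1+26c_2-5c_3-c_4)+\tfrac1{12}(s_1+2s_2-3s_3+s_4).
\end{align*}
The results are
\begin{align*}
\tfrac{20160}\pi I_1&=5\sigma_1-256\sigma_2+729\sigma_3+\tfrac{120}T,\\
\tfrac{20160}\pi I_2&=\tfrac{355}4\sigma_1-512\sigma_2+\tfrac{2187}4\sigma_3+\tfrac{15}T-\tfrac{90}{T^3}+\tfrac{1800}{T^5},\\
\tfrac{20160}\pi I_3&=-\tfrac{2051}{12}\sigma_1+\tfrac{3328}3\sigma_2-\tfrac{3645}4\sigma_3+\tfrac{80}T+\tfrac{132}{T^3}-\tfrac{3360}{T^5},\\
\tfrac{20160}\pi I_4&=-\tfrac{29}4\sigma_1+256\sigma_2-\tfrac{729}4\sigma_3+\tfrac{60}T-\tfrac{36}{T^3}.
\end{align*}
Numerically, $\sigma_1\approx1.418152$, $\sigma_2\approx1.492161$ and $\sigma_3\approx1.518034$.

\begin{remark}
A fifth example checks the constants. For $e^\varphi=1+|x|^2$, Theorem~\ref{t:three} and Lemma~\ref{l:inv} give $v_4=36d_1-64d_3-16d_4$. Lemma~\ref{l:iso} gives directly
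\[
v_4=2I_1+4\I_1\big[(C^2\G(\cos s)+S^2\G(\sin s)-S^2P_2)/w^6\big].
\]
Both expressions equal $\frac\pi{20160}\big(\frac{71}2\sigma_1+256\sigma_2+\frac{729}2\sigma_3+\frac{285}T-\frac{162}{T^3}+\frac{1080}{T^5}\big)$.
\end{remark}

\end{document}
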